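\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Di}{\mathrm{div}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\LL}{\mathcal L}
\newcommand{\fL}{\mathfrak L}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\BB}{\mathcal B}
\newcommand{\pt}{\partial_\tau}
\newcommand{\bg}{\bar g}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Harmonic map heat flow at non-integrable shrinkers]{Long-time existence and non-existence of harmonic map heat flow at non-integrable Ricci shrinkers}
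\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Lai constructed a long-time harmonic map heat flow for every Ricci flow asymptotic to a compact integrable shrinker. We study this problem without integrability. For every compact shrinker, we construct such a gauge after correcting the potential of the target by a decaying eigenfunction. No correction is needed for Einstein metrics $\Ric=\frac12g$ with $1\notin\mathrm{Spec}(-\Delta)$, or for K\"ahler shrinkers when the entropy converges like $|\tau|^{-2-\eps}$.

In general the correction cannot be removed, and the exponent $2$ is sharp. On products of complex projective spaces we construct ancient flows and finite-time singularities whose entropy converges like $|\tau|^{-2}$, and which no harmonic map heat flow keeps $C^0$-close to the shrinker.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

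\subsection{Long-time existence of harmonic map heat flow}
Let $g(t)$, $t<0$, be a Ricci flow on a closed connected manifold $M^n$. The \textbf{rescaled Ricci flow} $g_\tau=e^\tau g(-e^{-\tau})$ solves $\pt g=g-2\Ric$. It is \emph{ancient} if it is defined on some $(-\infty,-T]$, and \emph{immortal} if it is defined on some $[T,\infty)$. The second case describes a singularity at $t=0$. We call such a half-line an \emph{end}, and all limits are taken as $|\tau|\to\infty$ along it. The flow is \emph{asymptotic to} a compact shrinker $(M,\bg,f)$, $\Ric+\nabla^2f=\frac12\bg$, if suitable pull-backs of $g_\tau$ converge smoothly to $\bg$.

A \textbf{harmonic map heat flow} (HMHF) between $g_\tau$ and the shrinker is a solution of
\begin{equation}\label{eq:HMHF}
\pt\chi_\tau=\Delta_{g_\tau,\bg}\chi_\tau+\nabla f\circ\chi_\tau .
\end{equation}
If $\xi_\tau$ is the flow of $\nabla f$, this says that $\xi_\tau^{-1}\circ\chi_\tau$ is a harmonic map heat flow into the rescaled Ricci flow $\xi_\tau^*\bg$. When the maps $\chi_\tau$ are diffeomorphisms, $(\chi_\tau)_*g_\tau$ solves the strictly parabolic Ricci--DeTurck equation with background $\bg$.

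Choi and Lai \cite[Theorem 1.1]{CL} proved that if the shrinker is \emph{integrable}, then every flow asymptotic to it admits a HMHF on an end along which $(\chi_\tau)_*g_\tau\to\bg$. They use integrability to obtain exponential convergence, and their construction applies to any exponentially convergent flow \cite[Theorem 3.6]{CL}.

Without integrability the convergence can be polynomial. Convergence in the gauge defined by Perelman's entropy is known from the work of Sun--Wang \cite{SW} and Chan--Ma--Zhang \cite{CMZ}; see also Ache \cite{Ache}. More recently, Li \cite{Li} used an elliptic slice condition to determine the asymptotics of slowly convergent flows, and to parametrize the principal ancient ones. These gauges are not harmonic map heat flows. Bamler--Lai \cite{BL} constructed a long-time HMHF near round cylinders. To our knowledge, it has remained open whether the theorem of Choi and Lai holds for all compact shrinkers.

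We show that it does not, and that it holds after a finite-dimensional correction. The correction lies in the eigenspace
\[
\UU=\{u\in C^\infty(M):\Delta_fu=-u\},
\]
which contains $f$ up to an additive constant. Write $\mu(g)=\mu(g,1)$ for Perelman's entropy. By the \L ojasiewicz inequality of \cite{SW}, every flow asymptotic to $\bg$ satisfies
\begin{equation}\label{eq:rate}
|\mu(g_\tau)-\mu(\bg)|\le C|\tau|^{-1-2\beta_0}\qquad\text{for some }\beta_0>0 .
\end{equation}

\begin{theorem}[Existence for every compact shrinker]\label{t:general}
Let $g_\tau$ be an ancient or immortal rescaled Ricci flow asymptotic to a compact shrinker $(M,\bg,f)$. Let $\beta_0$ be as in \eqref{eq:rate}, and let $0<\beta<\beta_0$. Then on some end there are smooth families of functions $u_\tau\in\UU$ and diffeomorphisms $\chi_\tau$ with
\begin{equation}\label{eq:modulated}
\pt\chi_\tau=\Delta_{g_\tau,\bg}\chi_\tau+\nabla(f+u_\tau)\circ\chi_\tau ,
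\end{equation}
such that for every $k\ge0$,
\[
\|(\chi_\tau)_*g_\tau-\bg\|_{C^k}\le C_k|\tau|^{-\beta},\qquad \|\pt^ku_\tau\|_{L^2}\le C_k|\tau|^{-2\beta}.
\]
\end{theorem}

Equation \eqref{eq:modulated} is again a harmonic map heat flow into a moving copy of the shrinker, now moved by $\nabla(f+u_\tau)$. If $\nabla\UU=\R\nabla f$, the correction only reparametrizes the time of the target.

The next two theorems give an uncorrected HMHF without integrability.

\begin{theorem}[Einstein shrinkers]\label{t:Einstein}
In Theorem \ref{t:general}, suppose $\Ric_{\bg}=\frac12\bg$ and $1\notin\mathrm{Spec}(-\Delta)$. After replacing $\bg$ by its pull-back under a fixed diffeomorphism, we have $g_\tau\to\bg$, and there is a HMHF on an end with $\chi_\tau\to\id$. Both converge at the rate $|\tau|^{-\beta}$ in every $C^k$.
\end{theorem}

This applies to the bi-invariant metric on $SU(3)$, which is not integrable \cite{BHMW} and whose first two nonzero eigenvalues are $\frac89$ and $2$.

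\begin{theorem}[K\"ahler shrinkers]\label{t:Kahler}
In Theorem \ref{t:general}, suppose that the shrinker is K\"ahler and that $|\mu(g_\tau)-\mu(\bg)|=O(|\tau|^{-2-\eps})$ for some $\eps>0$. Then there is a HMHF by diffeomorphisms on an end such that $(\chi_\tau)_*g_\tau\to\bg$ smoothly.
\end{theorem}

The flow itself need not be K\"ahler. For example, by \cite{Li} a slowly convergent flow asymptotic to $\CP^{2k}$ differs from the limit, in a suitable gauge, by a neutral tensor of size $O(|\tau|^{-1})$ plus $O(|\tau|^{-2})$. Its entropy gap is therefore $O(|\tau|^{-3})$. So Theorem \ref{t:Kahler} covers all flows asymptotic to this non-integrable shrinker.

\subsection{Non-existence of harmonic map heat flow}
The next theorem shows that the integrability assumption in \cite[Theorem 1.1]{CL} cannot simply be deleted, even if one asks only for $C^0$-closeness.

\begin{theorem}[Non-existence]\label{t:counter}
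Let $M=\CP^3\times\CP^l\times\CP^l$, and let $\bg$ be the product of Fubini--Study metrics with $\Ric=\frac12\bg$. There are $\eps>0$ and a rescaled Ricci flow $g_\tau$ asymptotic to $\bg$, ancient if $l=1$ and immortal if $l\ge2$, with the following properties.
\begin{enumerate}
\item $C^{-1}|\tau|^{-2}\le|\mu(g_\tau)-\mu(\bg)|\le C|\tau|^{-2}$.
\item There is no end carrying a HMHF by diffeomorphisms with $\|(\chi_\tau)_*g_\tau-\bg\|_{C^0}\le\eps$.
\item More generally, suppose diffeomorphisms $\chi_\tau$ solve \eqref{eq:modulated} on an end $I$, that $\|(\chi_\tau)_*g_\tau-\bg\|_{C^0}\le\eps$, and that $u_\tau$ and all its $\tau$-derivatives tend to zero. Then for some $c,C>0$ and all large $T$,
\[
\int_{I\cap[-T,T]}\|u_\tau\|_{L^2}\,d\tau\ge c\log T-C .
\]
\end{enumerate}
\end{theorem}

Thus the exponent $2$ in Theorem \ref{t:Kahler} is sharp in both time directions, and the spectral condition in Theorem \ref{t:Einstein} cannot be dropped. Since $\beta_0=\frac12$ here, the range of exponents for $u_\tau$ in Theorem \ref{t:general} is optimal up to its endpoint. For non-K\"ahler shrinkers with $\UU\neq0$, we do not determine which slowly convergent flows admit an uncorrected HMHF.

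\textit{Outline of Theorems \ref{t:general}--\ref{t:Kahler}}:
We look for the map as a small perturbation of the entropy gauge. The linearized operator is $\fL=\Delta_f+\frac12$, whose kernel consists of the Killing fields and $\nabla\UU$. We solve the equation modulo this kernel and show that the defect is quadratic. Its Killing part is absorbed by isometries, and the rest is $\nabla u_\tau$. On a K\"ahler shrinker the whole kernel generates holomorphic maps, and these absorb the defect when it is integrable in time. For a related use of a moving background, near Ricci-flat ALE metrics, see Kr\"oncke--Petersen \cite{KP}.

\textit{Outline of Theorem \ref{t:counter}}:
We find a neutral direction along which the quadratic term of the Ricci flow is a nonzero Lie derivative. The geometry then moves only at third order, and converges at the rate $|\tau|^{-1/2}$. The gauge, however, drifts at the non-integrable speed $|\tau|^{-1}$. The time direction is decided by the fourth-order term of the entropy, which we compute exactly.

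Constructing slow solutions from a finite-dimensional reduction goes back to Adams--Simon \cite{AS}; see also \cite{CCR}. Higher variations of the entropy at projective spaces and at products were computed in \cite{Kr,KS,LZ,SZ}. The closest construction to ours is that of Li \cite{Li}, who found ancient flows on $\CP^{2k+1}$ converging at the rate $|\tau|^{-1/2}$.

\section{The kernel, the entropy, and a linear estimate}

Fix a compact shrinker $(M,\bg,f)$, normalized so that $d\bar\nu=(4\pi)^{-n/2}e^{-f}dV_{\bg}$ is a probability measure. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2(\bar\nu)$.

\subsection{The kernel}
Let $L=\Delta_f+2\Rm*$ act on symmetric $2$-tensors, and let $\fL=\Delta_f+\frac12$ act on vector fields. We use the identities (see \cite{CM} and \cite[Section 2]{CL})
\begin{equation}\label{eq:comm}
\fL\nabla u=\nabla(\Delta_f+1)u,\qquad L\LL_X\bg=\LL_{\fL X}\bg,\qquad \Di_f\LL_X\bg=\fL X+\nabla\Di_fX .
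\end{equation}
The adjoints of the first two are $\Di_f\fL=(\Delta_f+1)\Di_f$ and $\Di_fL=\fL\,\Di_f$. Every symmetric $2$-tensor splits orthogonally as $h=h_\ess+\LL_W\bg$ with $\Di_fh_\ess=0$. Isometries of $\bg$ preserve $f$. Let $\mathfrak k$ be the space of Killing fields, and let $K=\Ker\fL$.

\begin{lemma}\label{l:kernel}
$K=\mathfrak k\oplus\nabla\UU$.
\end{lemma}

\begin{proof}
Killing fields satisfy $\Di_fY=0$, so both summands lie in $K$ by \eqref{eq:comm}, and they are orthogonal. If $X\in K$, then $u=\Di_fX\in\UU$, and $Y=X+\nabla u\in K$ satisfies $\Di_fY=0$. Hence $\Di_f\LL_Y\bg=0$. Pairing with $Y$ gives $Y\in\mathfrak k$.
\end{proof}

\begin{lemma}\label{l:Kahler}
Suppose the shrinker is K\"ahler.
\begin{enumerate}
\item $K$ is the Lie algebra of a connected Lie group $G$ of biholomorphisms preserving the vector field $\nabla f$.
\item If $Lh=0$ and $\Di_fh=0$, then $\langle h,\LL_Y\gamma^*\bg\rangle=0$ for all $\gamma\in G$ and $Y\in K$.
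\end{enumerate}
\end{lemma}

\begin{proof}
By Futaki \cite[Section 2.4]{F}, functions with $\int u\,d\bar\nu=0$ satisfy $\|\bar\partial u\|^2\ge\frac12\|u\|^2$, with equality only if $\nabla^{1,0}u$ is holomorphic. For $u\in\UU$ we have $\|\bar\partial u\|^2=\frac12\|\nabla u\|^2=\frac12\|u\|^2$, so $J\nabla u\in\mathfrak k$. Since $\fL$ commutes with $J$, it follows that $K=\mathfrak k+J\mathfrak k$. Killing fields are holomorphic and commute with the holomorphic field $\nabla f$. This gives (1).

Split $h=h^++h^-$ into Hermitian and anti-Hermitian parts. The operator $L$ preserves this splitting, so $W=\Di_fh^-\in K$. Since $W$ is holomorphic, $\LL_W\bg$ is Hermitian, and $\|W\|^2=-\frac12\langle h^-,\LL_W\bg\rangle=0$. Hence $\Di_fh^+=0$. By the $\partial\bar\partial$-lemma, $\LL_Y\gamma^*\bg=(\nabla^2\varphi)^+$ for a function $\varphi$. Therefore $\langle h,\LL_Y\gamma^*\bg\rangle=\langle h^+,\nabla^2\varphi\rangle=0$.
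\end{proof}

\subsection{The entropy gauge}
By \cite[Lemma 3.1]{SW}, for $g$ near $\bg$ the minimizer $f_g$ of $\mathcal W(g,\cdot,1)$ is unique and depends analytically on $g$. Put
\[
d\nu_g=(4\pi)^{-n/2}e^{-f_g}dV_g,\qquad \Phi(g)=g-2\Ric_g-2\nabla^2f_g .
\]
Then $\frac12\Phi$ is the $L^2(\nu_g)$-gradient of $\mu$, we have $\Di_{f_g}\Phi(g)=0$, and $|\mu(g)-\mu(\bg)|^\theta\le C\|\Phi(g)\|$ for some $\theta\in(\frac12,1)$. The linearizations at $\bg$ satisfy (see \cite{CZ} and \cite[Appendix A]{CL})
\begin{equation}\label{eq:lin}
D\Phi[h]=Lh_\ess,\qquad D\nu[h_\ess]=0 .
\end{equation}

Let $g_\tau$ be asymptotic to $\bg$. By \cite[Corollaries 1.3 and 1.4]{CMZ}, on some end there are diffeomorphisms $\Theta_\tau$ with
\[
\pt\Theta_\tau=d\Theta_\tau(\nabla f_{g_\tau}),\qquad \hat g_\tau:=(\Theta_\tau)_*g_\tau\to\bg\quad\text{smoothly},\qquad \pt\hat g_\tau=\Phi(\hat g_\tau).
\]
Thus $\frac d{d\tau}\mu=\frac12\int|\pt\hat g|^2d\nu_{\hat g}\ge c|\mu-\mu(\bg)|^{2\theta}$, which gives \eqref{eq:rate}. Write $|\cdot|_{k,\tau}$ for the space-time $C^k$-norm on $M\times[\tau-1,\tau+1]$.

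\begin{lemma}\label{l:length}
Let $\beta<\beta_0$ and $k\in\mathbb N$. Summing over integers $j$ in the end, we have $\sum_{|j|\ge T}|\pt\hat g|_{k,j}\le CT^{-\beta}$. In particular $|\hat g-\bg|_{k,\tau}\le C|\tau|^{-\beta}$.
\end{lemma}

\begin{proof}
All derivatives of $\hat g$ are bounded. By interpolation, $|\pt\hat g|_{k,j}\le C_\eps d_j^{(1-\eps)/2}$ for every $\eps\in(0,1)$, where $d_j=\mu(g_{j+1})-\mu(g_{j-1})$. By \eqref{eq:rate} and H\"older's inequality, the sum over $T\le|j|\le2T$ is at most $CT^{\eps-(1-\eps)\beta_0}$. Take $\eps$ small and sum dyadically.
\end{proof}

\subsection{A linear estimate}
Fix $\alpha\in(0,1)$. Fix $\delta>0$ such that $\fL$ has no nonzero eigenvalue in $[-2\delta,2\delta]$. A \emph{weight} is a bounded function $w\ge0$ on $\R$ with $w(\tau)\le e^{\delta|\tau-s|}w(s)$ for all $\tau,s$. Sums of weights are weights. Let $\|\cdot\|_{\alpha,\tau}$ and $\|\cdot\|_{2+\alpha,\tau}$ be the parabolic H\"older norms on $M\times[\tau-1,\tau+1]$.

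A \emph{pair} $(X,Z)$ consists of time-dependent vector fields with $X_\tau\perp K$ and $Z_\tau\in K$. We set $[X,Z]_\tau=\|X\|_{2+\alpha,\tau}+\|Z\|_{\alpha,\tau}$, and call the pair \emph{bounded} if $\sup_{\tau\in\R}[X,Z]_\tau<\infty$.

\begin{lemma}\label{l:linear}
The map $(X,Z)\mapsto\pt X-\fL X-Z$ is an isomorphism from bounded pairs onto vector fields with $\sup_\tau\|\cdot\|_{\alpha,\tau}<\infty$. Moreover, there are $\eps_0,C>0$ such that if a bounded pair and a weight $w$ satisfy
\[
\|\pt X-\fL X-Z\|_{\alpha,\tau}\le\eps_0[X,Z]_\tau+w(\tau)\qquad\text{for all }\tau,
\]
then $[X,Z]_\tau\le Cw(\tau)$.
\end{lemma}

\begin{proof}
Let $\Pi^0,\Pi^\pm$ be the spectral projections of $\fL$. The only bounded solution of $\pt X-\fL X-Z=F$ is $Z=-\Pi^0F$ and
\[
X_\tau=\int_{-\infty}^\tau e^{(\tau-s)\fL}\Pi^-F_s\,ds-\int_\tau^\infty e^{(\tau-s)\fL}\Pi^+F_s\,ds .
\]
Thus $\|X_\tau\|\le\int e^{-2\delta|\tau-s|}\|F_s\|\,ds$, and Schauder estimates give
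\[
[X,Z]_\tau\le C\sup_se^{-\delta|\tau-s|}\|F\|_{\alpha,s}.
\]
Under the stated hypothesis, the weight $N(\tau)=\sup_se^{-\delta|\tau-s|}[X,Z]_s$ therefore satisfies $N\le C(\eps_0N+w)$. Take $\eps_0=1/(2C)$.
\end{proof}

\section{Existence of harmonic map heat flows}

For a map $\phi$ and a metric $g$ near $\bg$, let
\[
\PP(\phi,g)=\Delta_{g,\bg}\phi-d\phi(\nabla^gf_g)+\nabla f\circ\phi .
\]
This is the negative $L^2(\nu_g)$-gradient of the energy
\begin{equation}\label{eq:energy}
\int_M\Big(\tfrac12\tr_g\phi^*\bg-f\circ\phi\Big)\,d\nu_g .
\end{equation}
The maps $\chi_\tau=\phi_\tau\circ\Theta_\tau$ solve \eqref{eq:modulated} if and only if
\begin{equation}\label{eq:phi}
\pt\phi=\PP(\phi,\hat g)+\nabla u\circ\phi .
\end{equation}

In this section $G$ is either the trivial group or, for a K\"ahler shrinker, the group of Lemma \ref{l:Kahler}. For $\gamma\in G$ define
\[
\PP_\gamma(\psi,g)=d\gamma^{-1}\PP(\gamma\circ\psi,g)=\Delta_{g,\gamma^*\bg}\psi-d\psi(\nabla^gf_g)+\nabla f\circ\psi .
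\]
Holomorphic maps between K\"ahler manifolds are harmonic, so $\PP_\gamma(\id,\bg)=0$. Write $e^X$ for the map $p\mapsto\exp^{\bg}_pX(p)$, and write the linearization of $\PP_\gamma(e^X,\bg+h)$ at $(0,0)$ as $\fL_\gamma X+N_\gamma h$. The second variation of \eqref{eq:energy} gives $\fL_\id=\fL$.

We extend the problem to all $\tau\in\R$. Let $T$ be large. Let $\eta(\tau)$ be a cutoff which is supported in the end $|\tau|\ge T$, equals $1$ on the end $|\tau|\ge T+1$, and has derivatives bounded independently of $T$. Fix a large $k$, and put $h=\eta(\hat g-\bg)$ and
\[
w(\tau)=(T+|\tau|)^{-\beta},\qquad
\ell(\tau)=\sum_{j\in\mathbb Z}e^{-\delta|\tau-j|}\big(|\eta\,\pt\hat g|_{k,j}+|\eta'(\hat g-\bg)|_{k,j}\big).
\]
For large $T$, the functions $w,w^2,\ell$ are weights. By Lemma \ref{l:length},
\begin{equation}\label{eq:data}
|h|_{k,\tau}\le Cw(\tau),\qquad |\pt h|_{k,\tau}+|\eta\,\pt\hat g|_{k,\tau}\le C\ell(\tau),\qquad\int_\R\ell\le CT^{-\beta},
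\end{equation}
with $C$ independent of $T$. The integral of $\ell$ over the part of the end beyond $\tau$ is $O(|\tau|^{-\beta})$.

\begin{prop}\label{p:solve}
There are $\eps_1,C>0$ such that the following holds for large $T$. Let $\gamma:\R\to G$ satisfy $\mathrm{dist}(\gamma_\tau,\id)+\|\pt\gamma\|_{\alpha,\tau}\le\eps_1$. Then
\begin{equation}\label{eq:main}
\pt e^X=\PP_\gamma(e^X,\bg+h)+Z\circ e^X
\end{equation}
is solved on $\R$ by a unique small bounded pair, which depends continuously on $\gamma$ in the uniform topology. Moreover:
\begin{enumerate}
\item $[X,Z]_\tau\le Cw(\tau)$.
\item $[\pt X,\pt Z]_\tau\le C\rho(\tau)$ for every weight $\rho$ with $\rho(\tau)\ge\ell(\tau)+w(\tau)\|\pt\gamma\|_{\alpha,\tau}$.
\item $\|Z_\tau\|\le C(\|\pt X_\tau\|+\ell(\tau)+w(\tau)^2)$. If $\gamma\equiv\id$, then $\|Z_\tau\|\le Cw(\tau)^2$.
\end{enumerate}
\end{prop}

\begin{proof}
After applying $(d\exp_X)^{-1}$, equation \eqref{eq:main} becomes
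\[
\pt X-\fL X-Z=\mathcal N(X,Z,h,\gamma).
\]
Here $\mathcal N$ is a smooth function of $X,\nabla X,\nabla^2X,Z,\gamma$ and of coefficients depending smoothly on $h$. It satisfies $\mathcal N(0,0,0,\gamma)=0$, and its derivative in $(X,Z)$ vanishes at $(0,0,0,\id)$. Lemma \ref{l:linear} and the implicit function theorem give a unique small solution, depending continuously on $\gamma$ in the H\"older norm. Our paths are uniformly Lipschitz, so uniform convergence implies H\"older convergence. Since $\|\mathcal N\|_{\alpha,\tau}\le\eps_0[X,Z]_\tau+C|h|_{k,\tau}$, Lemma \ref{l:linear} gives (1).

Applying the same lemma to difference quotients in $\tau$ shows that $(\pt X,\pt Z)$ is a bounded pair. As $\mathcal N(0,0,0,\gamma)=0$, we have $D_\gamma\mathcal N=O(w)$. So the differentiated equation has right side bounded by
\[
\eps_0[\pt X,\pt Z]_\tau+C|\pt h|_{k,\tau}+Cw\|\pt\gamma\|_{\alpha,\tau},
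\]
and (2) follows.

For (3), Taylor expansion and (1) give
\begin{equation}\label{eq:Taylor}
\pt X-Z=\fL_\gamma X+N_\gamma h+O(w^2).
\end{equation}
Let $\langle X,Y\rangle_\gamma=\int\gamma^*\bg(X,Y)\,d\bar\nu$, and let $Y\in K$. The operator $\fL_\gamma$ is the negative Hessian of \eqref{eq:energy} at the critical point $\gamma$, so it is symmetric for this product. Also $\fL_\gamma Y=0$: this is the definition of $K$ if $\gamma=\id$, and in the K\"ahler case it holds because all elements of $G$ are critical. Hence $\langle\fL_\gamma X,Y\rangle_\gamma=0$ for every $X$.

By diffeomorphism invariance, $\PP_\gamma(\psi,\psi^*\bg)=0$, so $N_\gamma\LL_W\bg=-\fL_\gamma W$. Next, the first variation of \eqref{eq:energy} reads
\[
\int\gamma^*\bg\big(\PP_\gamma(\id,g),Y\big)\,d\nu_g=-\int\Big(\tfrac12\tr_g\LL_Y\gamma^*\bg-Y(f\circ\gamma)\Big)\,d\nu_g .
\]
Differentiate this at $g=\bg$ in the direction $h_\ess$, using \eqref{eq:lin}. We obtain $\langle N_\gamma h,Y\rangle_\gamma=\frac12\langle h_\ess,\LL_Y\gamma^*\bg\rangle$. Thus \eqref{eq:Taylor} yields
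\[
\langle Z,Y\rangle_\gamma=\langle\pt X,Y\rangle_\gamma-\tfrac12\langle h_\ess,\LL_Y\gamma^*\bg\rangle+O(w^2\|Y\|).
\]
If $\gamma\equiv\id$, the first two terms on the right vanish. In the K\"ahler case, Lemma \ref{l:Kahler}(2) removes the component of $h_\ess$ in $\Ker L$, so the second term is $O(\|Lh_\ess\|\|Y\|)$. By \eqref{eq:lin}, $Lh_\ess=\eta\,\pt\hat g+O(w^2)=O(\ell+w^2)$. Taking $Y=Z$ proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Apply Proposition \ref{p:solve} with $\gamma\equiv\id$ and an exponent in $(\beta,\beta_0)$. Repeated differentiation in $\tau$, as above, and Schauder estimates bound all derivatives of $X$ and $Z$. By interpolation, each derivative of $X$ is $O(|\tau|^{-\beta})$, and each derivative of $Z$ is $O(|\tau|^{-2\beta})$.

By Lemma \ref{l:kernel}, $Z=Y+\nabla v$ with $Y_\tau\in\mathfrak k$ and $v_\tau\in\UU$. Let $\iota_\tau$ be isometries of $\bg$ solving $\pt\iota=-d\iota(Y)$. Where $\eta=1$, the maps $\phi=\iota\circ e^X$ solve \eqref{eq:phi} with $u=v\circ\iota^{-1}\in\UU$. For $\chi=\phi\circ\Theta$ we have
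\[
\chi_*g-\bg=\iota_*\big((e^X)_*\hat g-\bg\big),
\]
and the estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Einstein}]
Here $\UU=0$, so $u=0$ and $Z=Y$ in the preceding proof. The energy \eqref{eq:energy} is invariant under isometries of the target. Hence $\PP(e^X,\bg+h)$ is $L^2(\nu_{\bg+h})$-orthogonal to $Z\circ e^X$. Pairing \eqref{eq:main} with $Z\circ e^X$ and using Proposition \ref{p:solve}(2), we get
\[
\|Z\|\le C\|\pt X\|\le C\ell .
\]
So $\iota_\tau$ converges at the rate $|\tau|^{-\beta}$, and we may choose its limit to be $\id$.

The Euler--Lagrange equation of $\hat f=f_{\hat g}$ can be written as
\[
(\Delta_{\hat g,\hat f}+1)\big(\hat f-\mu(\hat g)-\tfrac n2\big)=\tfrac12\tr_{\hat g}\pt\hat g .
\]
The operator on the left converges to $\Delta_{\bg}+1$, which is invertible. So $\|\nabla\hat f\|_{C^k}\le C_k\|\pt\hat g\|_{C^{k+1}}$ for all $k$. Since $\pt\Theta=\nabla\hat f\circ\Theta$, Lemma \ref{l:length} shows that $\Theta_\tau$ converges to a diffeomorphism $\Theta_\infty$ at the rate $|\tau|^{-\beta}$. Finally, replace $\bg$ by $\Theta_\infty^*\bg$ and $\chi_\tau$ by $\Theta_\infty^{-1}\circ\chi_\tau$.
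\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Kahler}]
We may take $\beta>\frac12$. Then the weight $\rho=\ell+w^2$ satisfies $\int_\R\rho\to0$ and $\sup\rho\to0$ as $T\to\infty$. For $A>0$, the set
\[
\mathcal C=\{Z':\R\to K\ :\ \|Z'\|_{\alpha,\tau}\le A\rho(\tau)\text{ for all }\tau\}
\]
is convex, and compact for locally uniform convergence. Given $Z'\in\mathcal C$, let $\gamma_\tau\in G$ solve $\pt\gamma=-d\gamma(Z')$ with $\gamma_\tau\to\id$ along the end. If $T$ is large in terms of $A$, then Proposition \ref{p:solve} applies to $\gamma$, and $w\|\pt\gamma\|_{\alpha,\tau}\le\rho$. By parts (2) and (3), the resulting pair satisfies $\|Z\|_{\alpha,\tau}\le C_0\rho(\tau)$, with $C_0$ independent of $A$ and $T$.

Take $A=C_0$. Then $Z'\mapsto Z$ maps $\mathcal C$ to itself. It is continuous, because by dominated convergence, convergence in $\mathcal C$ implies uniform convergence of $\gamma$ on $\R$. The Schauder--Tychonoff theorem gives a fixed point $Z'=Z$. For this fixed point, $\phi=\gamma\circ e^X$ solves $\pt\phi=\PP(\phi,\hat g)$ where $\eta=1$, and $\phi_\tau\to\id$ in $C^2$. By parabolic regularity, $\phi$ is smooth and converges smoothly. So $\chi=\phi\circ\Theta$ is the required HMHF.
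\end{proof}

\section{Slowly convergent flows on products of projective spaces}\label{s:slow}

From now on $M=\CP^3\times\CP^l\times\CP^l$ and $\bg=\bg_0+\bg_1+\bg_2$, with $\Ric=\frac12\bg$. Put
\[
m=2l,\qquad m_0=4,\qquad m_1=m_2=m,\qquad b=2/l .
\]
Let $\mathcal D(g)=g-2\Ric_g-\LL_{\Delta_{g,\bg}\id}\,g$ be the Ricci--DeTurck operator. Its linearization at $\bg$ is $L$.

On $\CP^3$, the functions $y_i=|z_i|^2/|z|^2$ are uniformly distributed on the simplex, and $\nabla y_i\cdot\nabla y_j=\frac14(\delta_{ij}y_i-y_iy_j)$. The torus-invariant solutions of $\Delta u=-u$ are spanned by
\[
x_1=y_1-y_2+y_3-y_4,\qquad x_2=y_1-y_2-y_3+y_4,\qquad x_3=y_1+y_2-y_3-y_4 .
\]
With respect to $\bar\nu$,
\begin{equation}\label{eq:moments}
\int x_i^2=\tfrac15,\qquad\int x_1x_2x_3=\tfrac1{15},\qquad\int x_i^4=\tfrac3{35},\qquad\int x_1^2x_2^2=\tfrac1{21},
\end{equation}
and all other cubic monomials integrate to zero. The goal of this section is the following proposition.

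\begin{prop}\label{p:slow}
There are smooth families $\tilde g_\tau$ and $\tilde u_\tau\in\UU$, ancient if $l=1$ and immortal if $l\ge2$, which solve
\begin{equation}\label{eq:slow}
\pt\tilde g=\mathcal D(\tilde g)-\LL_{\nabla\tilde u}\,\tilde g
\end{equation}
and converge to $\bg$ and $0$ with all derivatives. There is a function $r=r(\tau)$, comparable to $|\tau|^{-1/2}$, such that in the $C^3$-norm on unit time slabs:
\begin{enumerate}
\item $\tilde g_\tau$ differs from a Hermitian metric on $M$ by $O(r^2)$;
\item $\tilde u_\tau=r^2u_0+O(r^3)$, where $u_0=-\frac83x_3$.
\end{enumerate}
Moreover, $|\mu(\tilde g_\tau)-\mu(\bg)|$ is comparable to $r^4$.
\end{prop}

\subsection{The quadratic term}
Let $\Gamma$ be the group generated by the diagonal torus of $U(4)$, by $SU(l+1)^2$, and by the involution which exchanges $z_3$ with $z_4$ and also exchanges the two copies of $\CP^l$. A $\Gamma$-invariant symmetric $2$-tensor has the form $h_0+\psi_1\bg_1+\psi_2\bg_2$, with $h_0,\psi_1,\psi_2$ defined on $\CP^3$. Let $\pi_\lambda$ be the projection onto the $\lambda$-eigenspace of $1-L$ on tensors, and of $-\Delta$ on functions. These projections commute with the trace, and with $u\mapsto u\bg_j$.

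Since $\CP^3$ has no infinitesimal Einstein deformations \cite{Koiso}, the kernel of $L$ on $\CP^3$ consists of the tensors $u\bg_0+\nabla^2u'$ with $\Delta u=-u$ and $\Delta u'=-u'$. So the $\Gamma$-invariant kernel of $L$ on $M$ is $V\oplus\nabla^2\UU^\Gamma$. Here $V$ consists of the tensors $v_a=2\sum_{j=0}^2a_j\bg_j$, where $a=(a_0,a_1,a_2)$ has the form
\begin{equation}\label{eq:a}
a_0=p_0(x_1+x_2)+c_0x_3,\quad a_1=p_1x_1+p_2x_2+c_1x_3,\quad a_2=p_2x_1+p_1x_2+c_1x_3 .
\end{equation}
For such $a$, define
\[
g^a=\sum e^{2a_j}\bg_j,\qquad P=\sum m_ja_j^2,\qquad D=\sum m_j\,da_j\otimes da_j,\qquad q_j=2a_0a_j-a_j^2 ,
\]
where all sums run over $j=0,1,2$. The formulas for conformal changes and warped products give $\Delta_{g^a,\bg}\id=\nabla^{g^a}\sum m_ja_j$ and
\begin{equation}\label{eq:exact}
\mathcal D(g^a)=\sum\big(e^{2a_j}-1+2e^{2a_j-2a_0}\Delta a_j\big)\bg_j+2D .
\end{equation}
As $\Delta a_j=-a_j$, this equals $Q+O(|a|^3)$, where
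\[
Q=2D+2\sum q_j\bg_j .
\]
From $|\nabla a_j|^2=a_j^2+\frac12\Delta a_j^2$ we get $\tr D=P+\frac12\Delta P$ and $\Di D=\frac14\nabla\Delta P$. Write $\pi_1D=u\bg_0+\nabla^2u'$. Taking the trace and the divergence gives $6u-u'=\frac12\pi_1P$ and $u-\frac12u'=-\frac14\pi_1P$. Therefore
\begin{equation}\label{eq:D1}
\pi_1D=\tfrac14(\pi_1P)\bg_0+\nabla^2\pi_1P .
\end{equation}

\subsection{An invariant curve}
For large $s$, let $\mathcal X^s$ be the space of $\Gamma$-invariant $H^s$-tensors with $\pi_1h\in V$. For small $h\in\mathcal X^{s+2}$ there is a unique $\tilde u(h)\in\UU^\Gamma$ such that
\[
\mathcal F(h)=\mathcal D(\bg+h)-\LL_{\nabla\tilde u(h)}(\bg+h)\in\mathcal X^s .
\]
Indeed, this is a finite linear system for $\tilde u$, which is invertible at $h=0$. The map $\mathcal F$ is smooth. Since $\pi_1L=0$, we have $\tilde u(h)=O(\|h\|_{H^{s+2}}^2)$ and $D\mathcal F(0)=L$.

On $\mathcal X^s$ the operator $L$ has kernel $V$ and compact resolvent, and it is self-adjoint for an equivalent inner product. We apply the center manifold theorem for quasilinear equations in Hilbert spaces \cite{Mielke}, \cite[Chapter 2]{HI}. It gives a map $\Psi$ from a neighborhood of $0\in V$ into $\mathcal X^{s+2}\cap(\Ker L)^\perp$, of any prescribed finite smoothness, with $\Psi(v)=O(|v|^2)$ and the following property. If $v$ is a small solution of $\pt v=\pi_1\mathcal F(v+\Psi(v))$, then $\bg+v+\Psi(v)$ solves \eqref{eq:slow}.

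We have $\bg+v_a+\Psi(v_a)=g^a+O(|a|^2)$. So by \eqref{eq:exact} and \eqref{eq:D1}, up to errors $O(|a|^3)$,
\begin{equation}\label{eq:reduced}
\tilde u=\pi_1P,\qquad\pt a_0=\pi_1(\tfrac14P+q_0),\qquad\pt a_j=\pi_1q_j\quad(j=1,2).
\end{equation}
The quadratic vector field here is the gradient, for the inner product $2\sum m_j\langle a_j,a_j'\rangle$, of
\begin{align*}
F_3(a)&=\sum m_j\int\big(2a_0a_j^2-\tfrac23a_j^3\big)\\
&=\tfrac8{15}\Big[c_0(4p_0^2+mp_1p_2)+mc_1\big(p_0(p_1+p_2)-p_1p_2\big)\Big].
\end{align*}

Let $e$ be the point \eqref{eq:a} with
\[
c_0=c_1=0,\qquad p_0=1,\qquad p_1+p_2=p_1p_2=-b .
\]
Thus $p_1\ne p_2$ are the two real roots of $p^2+bp-b$. The two quadratic forms in $F_3$ vanish at $e$, so $\nabla F_3(e)=0$. Their Jacobian in $(p_1,p_2)$ is a nonzero multiple of $p_1-p_2$. Hence the Hessian $H$ of $F_3$ at $e$ has rank $4$. As $He=0$ and $\dim V=5$, $H$ is invertible on $e^\perp$.

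Write $a=r(e+a')$ with $a'\perp e$. The reduced equation becomes
\[
\pt r=r^2\,O(|r|+|a'|^2),\qquad\pt a'=r\big(Ha'+O(|r|+|a'|^2)\big).
\]
After division by $r$, this vector field is still as smooth as we like. Its linearization at the origin has the nonzero real eigenvalues of $H$, and a simple eigenvalue $0$ whose eigenvector is transverse to $\{r=0\}$. Its center manifold is a graph $a'=O(r)$. We obtain a $C^{10}$ curve of metrics $\tilde g(r)$, invariant under \eqref{eq:slow} for $r>0$, on which
\begin{equation}\label{eq:curve}
\tilde g(r)=g^{re}+r^2\kappa+O(r^3),\qquad\pt r=O(r^3),
\end{equation}
for some $\Gamma$-invariant tensor $\kappa$.

From now on $P,D,q_j,Q$ are evaluated at $a=e$. With $\Sigma=x_1^2+x_2^2$ and $\Omega=x_1x_2$, we have
\begin{equation}\label{eq:values}
P=4(b+3)\Sigma-8\Omega,\quad q_0=\Sigma+2\Omega,\quad q_1=A_1x_1^2+A_2x_2^2,\quad q_2=A_2x_1^2+A_1x_2^2,
\end{equation}
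where $A_i=2p_i-p_i^2=(b+2)p_i-b$. In particular $(A_1-A_2)^2=(b+2)^2b(b+4)$. By \eqref{eq:moments}, $\pi_1\Sigma=0$ and $\pi_1\Omega=\frac13x_3$. So $\pi_1P=u_0$ and $\tilde u=r^2u_0+O(r^3)$. Since $\pt\tilde g=O(r^3)$, the $r^2$-term of \eqref{eq:slow} is
\begin{equation}\label{eq:kappa}
L\kappa+Q=2\nabla^2u_0 .
\end{equation}

\subsection{The entropy along the curve}
For functions $\varphi,\psi$ set
\[
\BB(\varphi,\psi)=\tfrac13\langle\varphi,\psi\rangle+\sum_{\lambda\ne1}\frac{\langle\pi_\lambda\varphi,\pi_\lambda\psi\rangle}{\lambda-1}.
\]

\begin{lemma}\label{l:quartic}
We have $\mu(\tilde g(r))=\mu(\bg)+F_4r^4+O(r^5)$, where
\begin{equation}\label{eq:F4}
F_4=\sum m_j\BB(q_j,q_j)+2\BB(P,q_0)-\tfrac12\|u_0\|^2+\sum_{\lambda\ne1}\frac{\|\pi_\lambda D\|^2-\frac{\lambda^2}8\|\pi_\lambda P\|^2}{\lambda-1}.
\end{equation}
\end{lemma}

\begin{proof}
For a metric $g$ and a function $\sigma$, define $\varphi$ by $e^{-\varphi}dV_g=e^{-\sigma}dV_{\bg}$, and let
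\[
\mathcal A(g,\sigma)=\int\big(R_g+|\nabla\varphi|_g^2+\varphi+1-\tfrac n2\big)e^{-\sigma}\,d\bar\nu .
\]
Its first variation is $\int\big(\frac12\langle\mathsf Q,\delta g\rangle_g+\mathsf S\,\delta\sigma\big)e^{-\sigma}d\bar\nu$, where
\[
\mathsf Q=g-2\Ric_g-2\nabla^2\varphi,\qquad\mathsf S=\tfrac12\tr_g\mathsf Q-\Delta_g\varphi+|\nabla\varphi|_g^2-\varphi .
\]
At $(\bg,0)$, their linearizations in a direction $(\kappa,\zeta)$ are
\begin{equation}\label{eq:QS}
L\kappa-\LL_W\bg\quad\text{and}\quad-\Di W-(\Delta+1)\zeta,\qquad\text{where }W=\Di\kappa+\nabla\zeta .
\end{equation}
Taking $\varphi=f_g+\mathrm{const}$ and optimizing the constant gives a solution $\sigma_g$ of $\mathsf S=0$, with $\mathsf Q=\Phi(g)$ and $\mathcal A(g,\sigma_g)=e^{\mu(g)-\mu(\bg)}$. The linearization $-(2\Delta+1)$ of $\mathsf S$ in $\sigma$ is invertible, by Lichnerowicz's eigenvalue estimate.

We first evaluate at $(g^{re},-2ra_0)$, where $(a_0,a_1,a_2)=e$. There $\varphi=r\sum m_ja_j$, so $\mathsf Q=\mathcal D(g^{re})=r^2Q+O(r^3)$. Also $\Delta_g\varphi-|\nabla\varphi|_g^2=-e^{-2ra_0}\varphi$. Hence $\mathsf S=r^2S+O(r^3)$, with
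\[
S=\tfrac12\tr Q-2a_0\sum m_ja_j=\tfrac12\Delta P+2q_0 .
\]
Integration by parts replaces $R_g+|\nabla\varphi|^2_g-\frac n2$ in $\mathcal A$ by $-\frac12\tr_g\mathsf Q$. With $U(x)=\frac12(e^{-2x}-1)+x$, equation \eqref{eq:exact} and $F_3(e)=0$ then give
\begin{align*}
\mathcal A(g^{re},-2ra_0)&=1+\sum m_j\int\big(e^{2ra_0}U(ra_j)-r^2|\nabla a_j|^2\big)\\
&=1+r^4\Big(\tfrac13\sum m_j\|q_j\|^2+\tfrac23\langle P,q_0\rangle\Big)+O(r^5).
\end{align*}

By \eqref{eq:curve} and the invertibility noted above, $\sigma_{\tilde g(r)}=-2ra_0+r^2\zeta+O(r^3)$ for some $\zeta$. By \eqref{eq:kappa} and \eqref{eq:QS},
\[
\Phi(\tilde g(r))=r^2\LL_{\nabla u_0-W}\,\bg+O(r^3).
\]
Since $\Di_{f_g}\Phi(g)=0$, the leading term is divergence-free, so $\nabla u_0-W$ is a Killing field. It is also orthogonal to all Killing fields. Thus $W=\nabla u_0$, and $\mathsf S=0$ becomes $(\Delta+1)\zeta=S+u_0$. In particular $\pi_1S=-u_0$. Also $\pi_1Q=2\nabla^2u_0$, and for $\lambda\ne1$,
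\[
\pi_\lambda\kappa=\frac{\pi_\lambda Q}{\lambda-1},\qquad\pi_\lambda\zeta=-\frac{\pi_\lambda S}{\lambda-1}.
\]
By Taylor's formula and \eqref{eq:QS}, the perturbation $r^2(\kappa,\zeta)+O(r^3)$ changes the $r^4$-coefficient of $\mathcal A$ by
\begin{multline*}
\tfrac12\langle Q,\kappa\rangle+\langle S,\zeta\rangle+\tfrac14\langle\kappa,L\kappa\rangle+\tfrac12\|W\|^2-\tfrac12\langle\zeta,(\Delta+1)\zeta\rangle\\
=\sum_{\lambda\ne1}\frac{\frac14\|\pi_\lambda Q\|^2-\frac12\|\pi_\lambda S\|^2}{\lambda-1}-\langle\nabla u_0,W\rangle+\tfrac12\|W\|^2 .
\end{multline*}
The last two terms add up to $-\frac12\|u_0\|^2$. Finally, $\tr\,\pi_\lambda D=(1-\frac\lambda2)\pi_\lambda P$ and $|\bg_0|^2=6$, so the numerator equals
\[
\|\pi_\lambda D\|^2-\tfrac{\lambda^2}8\|\pi_\lambda P\|^2+2\langle\pi_\lambda P,\pi_\lambda q_0\rangle+\sum m_j\|\pi_\lambda q_j\|^2 .
\]
Adding the two contributions proves \eqref{eq:F4}.
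\end{proof}

\begin{lemma}\label{l:sign}
$F_4=\frac{16}{315}\,(3b^3+17b^2+18b-43)$. So $F_4>0$ if $l=1$, and $F_4<0$ if $l\ge2$.
\end{lemma}

\begin{proof}
The quantities $P$ and $D$ are the images of $\sum m_ja_j\otimes a_j$ under two equivariant linear maps on
\[
\mathrm{Sym}^2\mathfrak{su}(4)=\mathbf 1\oplus\mathbf{15}\oplus\mathbf{20}\oplus\mathbf{84}.
\]
On the symmetric space $\CP^3$, the operator $1-L$ is the Lichnerowicz Laplacian, which acts as the Casimir operator \cite{Koiso}. Its eigenvalues on these summands are $0,1,\frac32,\frac52$. The value $\frac32$ does not occur on functions.

By Schur's lemma, the ratio $\|\pi_\lambda D\|^2/\|\pi_\lambda P\|^2$ is a constant for each $\lambda=0,1,\frac52$. It is $\frac16$ for $\lambda=0$, and $\frac38$ for $\lambda=1$ by \eqref{eq:D1}. For $\lambda=\frac52$ we test on the highest weight vector $\varphi\otimes\varphi$, where $\varphi=z_1\bar z_2/|z|^2$. Here $|\varphi|^2=y_1y_2$ and $|\nabla\varphi|^2=\frac18(y_1+y_2-2y_1y_2)$. So the ratio is
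\[
\frac{\int|\nabla\varphi|^4}{\int|\varphi|^4}=\frac{\frac1{64}\cdot\frac{39}{210}}{\frac1{210}}=\frac{39}{64}.
\]

As in \eqref{eq:values}, $D=4(b+3)D_\Sigma-8D_\Omega$, where $D_\Sigma=dx_1^2+dx_2^2$ and $D_\Omega$ is the symmetric product of $dx_1$ and $dx_2$. From $|\nabla x_i|^2=\frac14(1-x_i^2)$, $\nabla x_1\cdot\nabla x_2=\frac14(x_3-x_1x_2)$ and \eqref{eq:moments}, we find $\|D_\Sigma\|^2=\frac1{10}$ and $\|D_\Omega\|^2=\frac1{42}$. This gives the following table, in which the column $\lambda=\frac32$ is obtained by subtraction.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
\lambda&0&1&3/2&5/2\\\hline
\|\pi_\lambda\Sigma\|^2&4/25&0&0&8/75\\
\|\pi_\lambda D_\Sigma\|^2&2/75&0&1/120&13/200\\
\|\pi_\lambda\Omega\|^2&0&1/45&0&8/315\\
\|\pi_\lambda D_\Omega\|^2&0&1/120&0&13/840
\end{array}
\]
A permutation of the coordinates of $\CP^3$ fixes $x_1$ and reverses the sign of $x_2$. So all cross terms between $\Omega$ and $x_i^2$, and between $D_\Omega$ and $D_\Sigma$, vanish. The last sum in \eqref{eq:F4} is therefore
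\[
16(b+3)^2\cdot\big(-\tfrac1{45}\big)+64\cdot\big(-\tfrac{11}{3780}\big).
\]
By \eqref{eq:moments},
\[
\BB(x_i^2,x_i^2)=\tfrac2{105},\qquad\BB(x_1^2,x_2^2)=-\tfrac2{105},\qquad\BB(\Omega,\Omega)=\tfrac{31}{945},\qquad\|u_0\|^2=\tfrac{64}{45}.
\]
In particular $\BB(\Sigma,\Sigma)=0$, and $\BB(q_j,q_j)=\frac2{105}(A_1-A_2)^2$ for $j=1,2$. Using \eqref{eq:values} and $mb=4$, we conclude that
\begin{align*}
F_4&=\tfrac{16}{105}(b+2)^2(b+4)+(16-32)\tfrac{31}{945}-\tfrac{32}{45}-\tfrac{16}{45}(b+3)^2-\tfrac{176}{945}\\
&=\tfrac{16}{315}\,(3b^3+17b^2+18b-43).
\end{align*}
The cubic equals $85$ at $b=2$, and is at most $-5$ for $0<b\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:slow}]
Let $\mu(r)=\mu(\tilde g(r))$. Then $\mu'(r)=4F_4r^3+O(r^4)$ and $|\mu'(r)|\le C\|\Phi(\tilde g(r))\|$. A solution of \eqref{eq:slow} is a rescaled Ricci flow up to diffeomorphisms. By Perelman's monotonicity formula,
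\[
\mu'(r)\,\pt r=\tfrac12\int|\Phi(\tilde g)|^2\,d\nu_{\tilde g}\ge c\,\mu'(r)^2 .
\]
Together with \eqref{eq:curve}, this shows that for small $r>0$ the speed $\pt r$ has the sign of $F_4$, and $|\pt r|$ is comparable to $r^3$. By Lemma \ref{l:sign}, the curve carries an ancient solution if $l=1$ and an immortal solution if $l\ge2$, with $r$ comparable to $|\tau|^{-1/2}$. Parabolic regularity for \eqref{eq:slow} gives smoothness and bounds on all derivatives, hence smooth convergence. The metric $g^{re}$ is Hermitian. So the remaining assertions follow from \eqref{eq:reduced}, \eqref{eq:curve} and Lemma \ref{l:quartic}.
\end{proof}

\section{Non-existence of harmonic map heat flows}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Take $\tilde g,\tilde u,r$ from Proposition \ref{p:slow}. Let $\psi_\tau$ be diffeomorphisms solving $\pt\psi=(\Delta_{\tilde g,\bg}\id+\nabla\tilde u)\circ\psi$. Then $g_\tau=\psi_\tau^*\tilde g_\tau$ is a rescaled Ricci flow asymptotic to $\bg$, and (1) holds. Since (2) is the case $u\equiv0$ of (3), it remains to prove (3).

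Let $\chi_\tau,u_\tau$ be as in (3). We shrink the end when needed. We write $\eps'$ for constants which tend to $0$ with $\eps$, independently of $\chi$ and $u$. The maps $\phi=\chi\circ\psi^{-1}$ solve
\begin{equation}\label{eq:compare}
\pt\phi=\Delta_{\tilde g,\bg}\phi-d\phi\big(\Delta_{\tilde g,\bg}\id+\nabla\tilde u\big)+\nabla u\circ\phi ,
\end{equation}
and they are $(1+\eps')$-bi-Lipschitz for $\bg$.

\emph{Step 1: Decomposition of $\phi$.}
Embed $(M,\bg)$ isometrically in a Euclidean space. Then \eqref{eq:compare} is a semilinear parabolic system for a map with bounded gradient, so every space-time derivative of $\phi$ is uniformly bounded. By the Arzel\`a--Ascoli theorem and interpolation, each $\phi_\tau$ is $\eps'$-close to an isometry of $\bg$ in a fixed high $C^k$-norm. After composing with one fixed isometry, we may assume by continuity that these isometries lie in the identity component. That component is contained in the group $G$ of Lemma \ref{l:Kahler}.

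The implicit function theorem now gives a smooth decomposition
\[
\phi_\tau=\gamma_\tau\circ e^{X_\tau},\qquad\gamma_\tau\in G,\quad X_\tau\perp K ,
\]
with $\gamma_\tau$ close to the isometry group. All derivatives of $\gamma$ and $X$ are bounded. By interpolation, $|X|_{k,\tau}+|\gamma^*\bg-\bg|_{k,\tau}\le\eps'$.

\emph{Step 2: The velocity of $\gamma$.}
Let $Z=\gamma^*(\nabla u)-d\gamma^{-1}(\pt\gamma)\in K$. Applying $d\gamma^{-1}$ to \eqref{eq:compare}, we get
\[
\pt e^X=\Delta_{\tilde g,\gamma^*\bg}\,e^X-de^X\big(\Delta_{\tilde g,\bg}\id+\nabla\tilde u\big)+Z\circ e^X .
\]
Expanding in $(X,Z)$ gives
\begin{equation}\label{eq:drift}
\pt X-\fL X-Z=-\nabla\tilde u+\mathcal T+\mathcal E,\qquad\|\mathcal E\|_{\alpha,\tau}\le\eps'[X,Z]_\tau ,
\end{equation}
where
\[
\mathcal T=\Delta_{\tilde g,\gamma^*\bg}\id-\Delta_{\tilde g,\bg}\id=\tr_{\tilde g}\big(\nabla^{\gamma^*\bg}-\nabla^{\bg}\big).
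\]
The metrics $\gamma^*\bg$ and $\bg$ are K\"ahler for the same complex structure. So the difference of their connections has no component of mixed type, and its trace with respect to any Hermitian metric is zero. By Proposition \ref{p:slow}(1), $\|\mathcal T\|_{\alpha,\tau}\le\eps'r^2$.

Multiply $(X,Z)$ by a cutoff in $\tau$ which is supported in the end and equals $1$ on a smaller end. Apply Lemma \ref{l:linear} with the weight $C(T_0+|\tau|)^{-1}+Ae^{-\delta|\tau|}$. Here $C$ and $T_0$ are fixed, while $A$ may depend on $\chi$ and absorbs the cutoff errors. For small $\eps$ we obtain $[X,Z]_\tau\le Cr^2$ for all large $|\tau|$, with $C$ independent of $\eps$. Now project \eqref{eq:drift} onto $K$. The terms $\pt X$ and $\fL X$ drop out, and Proposition \ref{p:slow}(2) gives
\[
\|Z-r^2\nabla u_0\|\le\eps'r^2 .
\]

\emph{Step 3: Integration.}
We have $\pt(\gamma^*\bg)=\LL_{\gamma^*(\nabla u)-Z}\,\gamma^*\bg$. Therefore
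\[
\frac d{d\tau}\langle\gamma^*\bg,\nabla^2u_0\rangle\le-r^2\big(2\|\nabla^2u_0\|^2-\eps'\big)+C\|u_\tau\| .
\]
Fix $\eps$ so small that $\eps'<\|\nabla^2u_0\|^2$. The function $\langle\gamma^*\bg,\nabla^2u_0\rangle$ is bounded by Step 1, while $r^2\ge c|\tau|^{-1}$. Integrating over the part of the end with $|\tau|\le T$ proves (3).
\end{proof}

\end{document}
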